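\documentclass[letterpaper,11pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ass}[thm]{Assumption}
\numberwithin{equation}{section}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bj}{\mathbf{j}}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Short proofs for the cubic tensor model]{Short Proofs for Joint Estimation in the Cubic Tensor Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
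We give short, self-contained proofs of the theorems of Mukherjee, Sen and Wu on pseudolikelihood estimation from one sample of a cubic Gibbs measure. Existence and consistency of the estimator follow from a single Taylor inequality, which also lowers the required variance of the local fields from $N^{-2/7}$ to $N^{-1/2}$. The structural criterion for $\sqrt N$-consistency follows by replacing spins with independent ones in that variance, with no large deviations or change of measure. Both proofs rest on one elementary second moment bound. The same bound gives the mean-field theorems under a weaker hypothesis.
\end{abstract}

\maketitle

\section{Introduction and Main Results}\label{sec:intro}

This paper concerns the recovery of the inverse temperature and the external field from one observation of a Gibbs measure with three-body interactions. Such measures include random graphs weighted by their triangle counts, random sets weighted by their three-term arithmetic progressions, and spin systems on hypergraphs. The partition function is intractable, so one works with Besag's pseudolikelihood~\cite{Bes75}.

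For quadratic interactions, Chatterjee~\cite{Cha07} proved $\sqrt N$-consistency for a single parameter, and \cite{BM18} found how the rate varies with the temperature. Ghosal and Mukherjee~\cite{GM20} treated both parameters together and showed that the error is controlled by the empirical variance $T_N$ of the local fields. Their results were carried over to spin glasses in \cite{CSW24} and to Potts models in \cite{MMK26}. For higher-order interactions, one-parameter estimation is studied in \cite{MSB22}. Daskalakis, Dikkala and Panageas~\cite{DDP20} obtained joint consistency for binary spins when the squared hyperedge weights sum to order $N$, and Deb~\cite{Deb25} proved central limit theorems.

For cubic tensors and general bounded spins, Mukherjee, Sen and Wu~\cite{MSW} proved two main consistency theorems. The first \cite[Theorem 1.3]{MSW} says that the estimator exists and has error $O_p(N^{-1/2}T_N^{-1})$ when $T_N\gg N^{-2/7}$. The second \cite[Theorem 1.4]{MSW} gives conditions on the tensor under which $T_N$ is of order one. Our aim is to prove both theorems simply and at full strength.

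\subsection{Our Contributions}

Theorem~\ref{thm:main} contains the first theorem. In \cite{MSW}, existence is proved separately from consistency, by showing that the log-pseudolikelihood tends to $-\infty$ at infinity. That takes a four-spin criterion, a lemma separating the local fields, and a union bound over thresholds. Separate existence arguments also appear in \cite{GM20,CSW24,MMK26}. We remove this part altogether: the inequality that bounds the error already places a maximizer inside the unit disc around the truth. The device is classical for generalized linear models~\cite{FK85}, and comparing the score with the curvature is the scheme of \cite{GM20,DDP20,MSW}.

Theorem~\ref{thm:structure} contains the second theorem, and its proof is the main new argument. The proof in \cite{MSW} goes by contradiction. It uses low-complexity nets, a mean-field formula for the partition function, a change of measure, and an exponential tail bound under product measures. We show instead that polynomial statistics of the sample equal their means under an i.i.d.\ law, up to an error of order $\sqrt{T_N}+N^{-1/2}$. We then apply this to $T_N$ itself. Spins are already replaced by their mean in the average field and in the Hamiltonian in \cite[Lemma 4.1]{MSW}, as preparation for the change of measure. Making the replacement in $T_N$, where repeated spins produce a variance term, renders the change of measure unnecessary. We keep two ideas from \cite[Lemmas 4.1 and 4.4]{MSW}: computing the i.i.d.\ mean of $T_N$, and using $\Lambda'(h_0)\neq0$ to keep the mean spin away from zero.

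As a supplement, Theorems~\ref{thm:mf} and~\ref{thm:mfest} recover the remaining three general theorems of \cite{MSW} under a weaker mean-field condition. No result from the cited papers is used in any proof.

\subsection{Definitions and Main Results}

\begin{defn}
Let $\mu$ be a probability measure on $[\kappa_-,\kappa_+]$ whose support contains both endpoints, where $\kappa_-<\kappa_+$. Put $\kappa=\max(|\kappa_-|,|\kappa_+|)$, $\cX=[\kappa_-,\kappa_+]^N$, and
\[
\Lambda(u)=\log\int e^{uz}\,d\mu(z),\qquad d\mu_u(z)=e^{uz-\Lambda(u)}\,d\mu(z)\qquad(u\in\bR).
\]
The law $\mu_u$ has mean $\Lambda'(u)$ and variance $\Lambda''(u)\in(0,\kappa^2]$.
\end{defn}

For a $3$-tensor $A$ on $[N]$, write $\cR_{ij}=\sum_kA_{ijk}$, $\cR_i=\sum_j\cR_{ij}$ and $\bar\cR=N^{-1}\sum_i\cR_i$. Let $\cR$ be the matrix $(\cR_{ij})$, and let $\|A\|_F^2=\sum_{i,j,k}A_{ijk}^2$. The following holds throughout.

\begin{ass}\label{ass}
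The tensor $A$ is symmetric and nonnegative, $A_{ijk}=0$ unless $i,j,k$ are distinct, and $\max_i\cR_i\le\gamma$ for a constant $\gamma$ independent of $N$.
\end{ass}

Fix $(\beta_0,h_0)\in\bR^2$. We observe one sample $X$ from the law $\bP$ on $\cX$ given by
\[
\frac{d\bP}{d\mu^{\otimes N}}(x)=\frac{e^{f(x)}}{Z_N},\qquad
f(x)=\frac{\beta_0}{3}\sum_{i,j,k}A_{ijk}x_ix_jx_k+h_0\sum_ix_i .
\]
Define the local fields and related quantities
\[
m_i(x)=\sum_{j,k}A_{ijk}x_jx_k,\qquad \ell_i(x)=\beta_0m_i(x)+h_0,\qquad b_i(x)=\Lambda'(\ell_i(x)).
\]
None of these depends on $x_i$. Given the other spins, $X_i$ has law $\mu_{\ell_i(X)}$, with mean $b_i(X)$. The log-pseudolikelihood is
\[
L(\beta,h|x)=\sum_i\big[x_i(\beta m_i(x)+h)-\Lambda(\beta m_i(x)+h)\big].
\]
If $L(\cdot,\cdot|X)$ has exactly one critical point in $\bR^2$, we say that the maximum pseudolikelihood estimator (MPLE) exists, and we call that point $(\hat\beta,\hat h)$. For $y\in\bR^N$ let $\bar y=N^{-1}\sum_iy_i$ and
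\[
\sV(y)=\frac1N\sum_i(y_i-\bar y)^2=\frac1{2N^2}\sum_{i,j}(y_i-y_j)^2,
\qquad T_N=\sV(m(X)).
\]

The letters $c,C$ denote positive constants depending only on $\mu,\gamma,\beta_0,h_0$. The letter $W$ denotes a nonnegative random variable with $\bE W^2\le C$. All three may change from one occurrence to the next.

\begin{thm}\label{thm:main}
There is a random variable $W\ge0$ with $\bE W^2\le C$ such that, on the event $\{\sqrt N\,T_N>W\}$, the MPLE exists and
\[
\big\|(\hat\beta-\beta_0,\hat h-h_0)\big\|_2\le\frac{W}{\sqrt N\,T_N}.
\]
In particular, if $\sqrt N\,T_N\to\infty$ in probability, then the MPLE exists with probability tending to one and its error is $O_p(N^{-1/2}T_N^{-1})$.
\end{thm}

The hypothesis $T_N=\omega_p(N^{-2/7})$ of \cite[Theorem 1.3]{MSW} implies ours. The threshold $N^{-1/2}$ matches the one stated for Ising models in \cite{GM20}. Next we bound $T_N$ from below in terms of the tensor. Set
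\[
D_N=\frac1N\sum_i(\cR_i-\bar\cR)^2+\frac{\Tr(\cR^2)}N,\qquad
\Delta_N=\Lambda'(h_0)^4D_N+\frac{\|A\|_F^2}{N}.
\]

\begin{thm}\label{thm:structure}
Whenever $\Delta_N>0$,
\[
\bP\big(T_N<c\,\Delta_N^2\big)\le\frac{C}{N\Delta_N^2}.
\]
In particular, suppose that $\Lambda'(h_0)\ne0$ and that $\Tr(\cR^2)=\Omega(N)$ or $\sum_i(\cR_i-\bar\cR)^2=\Omega(N)$. Then $T_N=\Omega_p(1)$, and the MPLE is $\sqrt N$-consistent.
\end{thm}

The second assertion is \cite[Theorem 1.4]{MSW}. The first also gives $\sqrt N$-consistency for every $h_0$ when $\|A\|_F^2=\Omega(N)$, which is the type of condition used in \cite{DDP20}.

\subsection{Mean-Field Tensors}

We call $A$ mean-field if
\begin{equation}\label{eq:mf}
\Tr(\cR^2)=o(N).
\end{equation}
This is the cubic analogue of the condition of Basak and Mukherjee~\cite{BM17}. The condition in \cite{MSW} is $\|\sum_iA_i^2\|_{\rm op}=o(1/\log N)$, where $A_i=(A_{ijk})_{j,k}$. It implies \eqref{eq:mf}, because $\Tr(\cR^2)=\one^{\top}(\sum_iA_i^2)\one$.

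Let $I(s)=\sup_u(us-\Lambda(u))$. This function is convex and is infinite outside $[\kappa_-,\kappa_+]$. Every $s\in(\kappa_-,\kappa_+)$ equals $\Lambda'(u)$ for some $u$, and then $I(s)=us-\Lambda(u)=\mathrm{KL}(\mu_u\|\mu)$. For vectors put $I(y)=\sum_iI(y_i)$, and let
\[
M_N=\sup_{y\in\cX}\big(f(y)-I(y)\big).
\]

\begin{thm}\label{thm:mf}
Assume \eqref{eq:mf}. Then:
\begin{enumerate}
\item[(i)] $\log Z_N=M_N+o(N)$;
\item[(ii)] the set $\{b(x):x\in\cX\}$ has a Euclidean $o(\sqrt N)$-net of cardinality $e^{o(N)}$;
\item[(iii)] $f(b(X))-I(b(X))=M_N+o_p(N)$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:mfest}
Assume \eqref{eq:mf}, and let $\varepsilon,\delta,\alpha$ denote fixed positive numbers.
\begin{enumerate}
\item[(a)] Suppose that, for all large $N$, every $y\in\cX$ with $\sV(y)\le\varepsilon$ satisfies $f(y)-I(y)\le M_N-\delta N$. Then $\bP(T_N\ge c\varepsilon)\to1$, and the MPLE is $\sqrt N$-consistent.
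\item[(b)] Suppose that $\sum_i(\cR_i-\bar\cR)^2=o(N)$, that $\bar\cR\ge\alpha$, that all $\cR_i$ are positive, and that the second largest eigenvalue of $(\cR_{ij}/\cR_i)$ is at most $1-\delta$. Suppose also that $I(s)\le I(-s)$ for $s\ge0$, and that $\beta_0>0$ and $h_0\ge0$. If $h_0>0$ or $\kappa_-\ge0$, then $T_N=o_p(1)$.
\end{enumerate}
\end{thm}

These two statements contain \cite[Theorems 1.10, 1.11 and 1.13]{MSW}.

\subsection{Future Scope}

We do not know whether the error bound of Theorem~\ref{thm:main} is sharp when $T_N\to0$, or the best power of $\Delta_N$ in Theorem~\ref{thm:structure}. It would also be natural to try the method on tensors of higher order, since the proof of Lemma~\ref{lem:replace} works in any fixed degree.

\subsection{Structure of the Paper}

Section~\ref{sec:app} gives an application of the stronger statements. Section~\ref{sec:prelim} proves the second moment bound. Sections~\ref{sec:main} and~\ref{sec:structure} prove Theorems~\ref{thm:main} and~\ref{thm:structure}, and rely only on Section~\ref{sec:prelim}. Section~\ref{sec:mf} proves the mean-field results.

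\section{Applications}\label{sec:app}

We do not repeat the examples of \cite[Section 2]{MSW}, and give one that lies outside the range of the structural theorems there. Take a $3$-uniform hypergraph on $[N]$ in which each vertex lies in $d=d_N\ge1$ hyperedges and each pair of vertices lies in at most one. Let $A_{ijk}=1/(2d)$ if $\{i,j,k\}$ is a hyperedge, and $A_{ijk}=0$ otherwise.

\begin{cor}
Let $\mu$ and $(\beta_0,h_0)$ be arbitrary. If $d=o(N^{1/4})$, then the MPLE exists with probability tending to one and has error $O_p(d^2/\sqrt N)$. If $d\to\infty$, then $\log Z_N=M_N+o(N)$.
\end{cor}

\begin{proof}
Here $\cR_i=1$ and $\Tr(\cR^2)=\|A\|_F^2=N/(2d)$. By Theorem~\ref{thm:structure}, $T_N\ge c/d^2$ with probability at least $1-Cd^2/N$. Now apply Theorem~\ref{thm:main} for the first claim and Theorem~\ref{thm:mf} for the second.
\end{proof}

For this tensor, \cite[Theorem 1.4]{MSW} needs $d$ bounded, and the mean-field condition of \cite{MSW} needs $d\gg\log N$.

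\section{Preliminaries}\label{sec:prelim}

On $\cX$ we have $|m_i|\le\gamma\kappa^2$. If $x,y\in\cX$ differ only in coordinate $l$, then
\begin{equation}\label{eq:influence}
|m_i(x)-m_i(y)|\le4\kappa^2\cR_{il},\qquad\text{so}\qquad\sum_i|m_i(x)-m_i(y)|\le4\gamma\kappa^2 .
\end{equation}
For $a\in\{1,2,3,4\}$ let $\psi_a(u)=\int z^a\,d\mu_u(z)$, so that $\psi_1=\Lambda'$. Each $\psi_a$ is bounded. It is also Lipschitz, because $\psi_a'(u)$ is the covariance of $z^a$ and $z$ under $\mu_u$. Let $x^{(i)}$ be the vector $x$ with its $i$-th coordinate reset to $\kappa_-$.

The next lemma is a form of Chatterjee's variance bound \cite{Cha07}, proved by resetting a coordinate as in \cite{CD16}. Related bounds are \cite[Lemmas 3.1 and 3.2]{DDP20} and \cite[Lemma 3.2]{MSW}.

\begin{lem}\label{lem:var}
Let $g_1,\dots,g_N:\cX\to[-K,K]$ be continuous, with $g_i$ not depending on $x_i$. Suppose that $\sum_i|g_i(x)-g_i(y)|\le K$ whenever $x$ and $y$ differ in one coordinate. Then, for $a\in\{1,2,3,4\}$,
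\[
\bE\Big[\Big(\sum_ig_i(X)\big(X_i^a-\psi_a(\ell_i(X))\big)\Big)^2\Big]\le CK^2N .
\]
\end{lem}

\begin{proof}
Put $\xi_i(x)=x_i^a-\psi_a(\ell_i(x))$ and $F=\sum_ig_i\xi_i$. We have $|\xi_i|\le C$. If $x$ and $y$ differ in one coordinate, then $\sum_i|\xi_i(x)-\xi_i(y)|\le C$ by \eqref{eq:influence}, and hence $|F(x)-F(y)|\le CK$. Given $(X_j)_{j\ne i}$, the variable $\xi_i(X)$ has mean zero, while $g_i(X)$ and $F(X^{(i)})$ are constant. Therefore
\[
\bE F(X)^2=\sum_i\bE\Big[g_i(X)\,\xi_i(X)\big(F(X)-F(X^{(i)})\big)\Big]\le CK^2N.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

For $v=(v_1,v_2)\in\bR^2$ write $L(v)=L(\beta_0+v_1,h_0+v_2|X)$, and drop the argument $X$. The score at the truth is
\[
\nabla L(0)=\Big(\sum_im_i(X_i-b_i),\ \sum_i(X_i-b_i)\Big).
\]
By \eqref{eq:influence}, Lemma~\ref{lem:var} applies with $g_i=m_i$ and with $g_i=1$. It gives $\bE\|\nabla L(0)\|_2^2\le CN$.

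At any point, the second derivative of $L$ in direction $v$ is $-\sum_i\theta_i(v_1m_i+v_2)^2$, where each $\theta_i$ is a value of $\Lambda''$. Thus $\theta_i>0$ everywhere. On the closed unit disc $\theta_i\ge c$, since there the argument of $\Lambda''$ stays in a fixed compact interval. Moreover,
\begin{equation}\label{eq:curv}
\frac1N\sum_i(v_1m_i+v_2)^2=v_1^2T_N+(v_1\bar m+v_2)^2\ge c\,T_N\|v\|_2^2,
\end{equation}
because $v_2^2\le2(v_1\bar m+v_2)^2+2\bar m^2v_1^2$ and both $T_N$ and $\bar m^2$ are at most $\gamma^2\kappa^4$. By Taylor's formula there is a constant $c_1>0$ such that
\begin{equation}\label{eq:taylor}
L(v)-L(0)\le\|v\|_2\Big(\|\nabla L(0)\|_2-c_1NT_N\|v\|_2\Big)\qquad\text{for }\|v\|_2\le1 .
\end{equation}

Set $W=\|\nabla L(0)\|_2/(c_1\sqrt N)$, so that $\bE W^2\le C$. Suppose that $\sqrt N\,T_N>W$, and let $\hat v$ maximize $L$ over the closed unit disc. Since $L(\hat v)\ge L(0)$, inequality \eqref{eq:taylor} gives
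\[
\|\hat v\|_2\le\frac{W}{\sqrt N\,T_N}<1 .
\]
So $\hat v$ is interior to the disc and is a critical point of $L$. There is no other, since $T_N>0$ and \eqref{eq:curv} make $L$ strictly concave on $\bR^2$. The last assertion of the theorem follows because $W=O_p(1)$. \qed

\section{Proof of Theorem~\ref{thm:structure}}\label{sec:structure}

For random variables $U$ and $V$, write
\[
U\approx V\qquad\text{if}\qquad|U-V|\le C\sqrt{T_N}+W/\sqrt N .
\]
Such relations can be added, chained, and multiplied by uniformly bounded random variables, a bounded number of times.

Let $\lambda=\beta_0\bar m(X)+h_0$ be the average of the $\ell_i(X)$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:flat}
\frac1N\sum_i|\ell_i(X)-\lambda|\le|\beta_0|\sqrt{T_N}.
\end{equation}
For a polynomial $p$, let $\sQ[p]=\int p\,d\mu_\lambda^{\otimes N}$. This is a random variable, since $\lambda$ is.

\begin{lem}\label{lem:replace}
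Let $1\le r\le4$, and let $(w_{\bj})_{\bj\in[N]^r}$ be a deterministic array with
\begin{equation}\label{eq:marg}
\sum_{\bj:\,j_s=l}|w_{\bj}|\le C\qquad\text{for all }s\in[r]\text{ and }l\in[N].
\end{equation}
Then $p(x)=N^{-1}\sum_{\bj}w_{\bj}\,x_{j_1}\cdots x_{j_r}$ satisfies $p(X)\approx\sQ[p]$.
\end{lem}

\begin{proof}
Sort the tuples $\bj$ according to which of their entries coincide. This splits $p$ into at most $15$ polynomials of the form
\begin{equation}\label{eq:form}
p(x)=\frac1N\sum_{\bj}w_{\bj}\,x_{j_1}^{a_1}\cdots x_{j_r}^{a_r},\qquad 1\le a_s\le4,
\end{equation}
with possibly smaller $r$, where $w$ satisfies \eqref{eq:marg} and vanishes unless $j_1,\dots,j_r$ are distinct. We treat \eqref{eq:form} by induction on $r$. Constants, the case $r=0$, need no argument.

Write $p(x)=N^{-1}\sum_ig_i(x)x_i^{a_1}$, where $g_i$ collects the terms with $j_1=i$. Then $g_i$ does not depend on $x_i$, and $|g_i|\le C$ by \eqref{eq:marg}. Changing $x_l$ affects only the terms of $g_1,\dots,g_N$ with $l\in\{j_2,\dots,j_r\}$, and by \eqref{eq:marg} their total weight is at most $C$. So Lemma~\ref{lem:var} applies. Together with \eqref{eq:flat} it gives
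\[
p(X)\approx\frac1N\sum_ig_i(X)\,\psi_{a_1}(\ell_i(X))\approx\psi_{a_1}(\lambda)\,\tilde p(X),
\qquad\text{where }\tilde p=\frac1N\sum_ig_i .
\]
The polynomial $\tilde p$ has the form \eqref{eq:form} with $r-1$ indices, and its coefficients $\sum_iw_{i,j_2,\dots,j_r}$ again satisfy \eqref{eq:marg}. By induction $\tilde p(X)\approx\sQ[\tilde p]$. Finally $\psi_{a_1}(\lambda)\,\sQ[\tilde p]=\sQ[p]$, by independence under $\mu_\lambda^{\otimes N}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Let $t=\Lambda'(\lambda)$ and $\theta=\Lambda''(\lambda)$. Then $|t|\le\kappa$, and $\theta\ge c$ because $|\lambda|\le C$. With $\eta_j=x_j-t$ we have
\[
m_i(x)=t^2\cR_i+2t\sum_j\cR_{ij}\eta_j+\sum_{j,k}A_{ijk}\eta_j\eta_k .
\]
The three terms are orthogonal under $\mu_\lambda^{\otimes N}$, so
\[
\sQ[m_i]=t^2\cR_i,\qquad
\sQ[m_i^2]=t^4\cR_i^2+4t^2\theta\sum_j\cR_{ij}^2+2\theta^2\sum_{j,k}A_{ijk}^2 .
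\]

Lemma~\ref{lem:replace} applies to $\bar m$, whose array is $\cR_{jk}$. It also applies to $N^{-1}\sum_im_i^2$, whose array is $\sum_iA_{ijk}A_{ij'k'}$: fixing any one index at $l$ and summing over the others gives $\sum_i\cR_{il}\cR_i\le\gamma^2$. Hence $\bar m(X)^2\approx t^4\bar\cR^2$, and
\[
T_N=\frac1N\sum_im_i(X)^2-\bar m(X)^2
\approx\frac{t^4}N\sum_i(\cR_i-\bar\cR)^2+\frac{4t^2\theta}N\Tr(\cR^2)+\frac{2\theta^2}N\|A\|_F^2 .
\]
But $T_N\approx0$, since $T_N\le\gamma\kappa^2\sqrt{T_N}$. The three terms on the right are nonnegative, with $\theta\ge c$ and $t^2\ge t^4/\kappa^2$. Therefore
\begin{equation}\label{eq:small}
t^4D_N\approx0\qquad\text{and}\qquad\|A\|_F^2/N\approx0 .
\end{equation}

It remains to replace $t$ by $\Lambda'(h_0)$. Since $|\Lambda'(h_0)-t|\le\kappa^2|\beta_0\bar m(X)|$, and $\bar m$ and $D_N$ are bounded,
\[
\Lambda'(h_0)^4D_N\le C\big(t^4+\bar m(X)^2\big)D_N\approx C(1+\bar\cR^2)\,t^4D_N\approx0 .
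\]
With \eqref{eq:small}, this shows that
\[
\Delta_N\le C\sqrt{T_N}+W/\sqrt N .
\]
For small enough $c$, the event $T_N<c\Delta_N^2$ thus forces $W\ge\sqrt N\Delta_N/2$. Markov's inequality for $W^2$ gives the first assertion. Under the hypotheses of the second we have $\liminf_N\Delta_N>0$, so $T_N=\Omega_p(1)$ and Theorem~\ref{thm:main} applies.
\end{proof}

\section{Mean-Field Analysis}\label{sec:mf}

Assume \eqref{eq:mf} throughout this section. We follow the covering strategy of Chatterjee and Dembo~\cite{CD16}; see also \cite{BM17,Aus19}. The net is built by Maurey's sampling method~\cite{Pis81}, which takes the place of the Gaussian width estimates in \cite{MSW}.

\subsection{Proof of Theorem~\ref{thm:mf}}

\begin{lem}\label{lem:net}
There is a set $\cU\subset\bR^N$ with $\log|\cU|=o(N)$ and
\[
\sup_{x\in\cX}\ \min_{u\in\cU}\|\ell(x)-u\|_2=o(\sqrt N).
\]
\end{lem}

\begin{proof}
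Choose $\rho=\rho_N\in(0,1]$ with $\rho\to0$ and $\Tr(\cR^2)=o(\rho^2N)$. Fix $x\in\cX$. Independently for each $j$, let $Y_j=\operatorname{sign}(x_j)\kappa/\rho$ with probability $\rho|x_j|/\kappa$, and $Y_j=0$ otherwise. Then $\eta_j=Y_j-x_j$ has mean zero and variance at most $\kappa^2/\rho$, and
\[
m_i(Y)-m_i(x)=2\sum_j\eta_j\sum_kA_{ijk}x_k+\sum_{j,k}A_{ijk}\eta_j\eta_k .
\]
By orthogonality and $\|A\|_F^2\le\Tr(\cR^2)$, the mean of $\|m(Y)-m(x)\|_2^2$ is at most $6\kappa^4\rho^{-2}\Tr(\cR^2)$. The mean number of nonzero $Y_j$ is at most $\rho N$. By Markov's inequality, some outcome exceeds neither bound by more than a factor $3$.

Let $\cU$ consist of the vectors $\beta_0m(y)+h_0\one$, where $y\in\{0,\pm\kappa/\rho\}^N$ has at most $3\rho N$ nonzero entries. Then $|\cU|\le\sum_{k\le3\rho N}\binom Nk2^k=e^{o(N)}$.
\end{proof}

\begin{lem}\label{lem:fb}
With $b=b(X)$, we have $f(X)=f(b)+o_p(N)$ and $L(\beta_0,h_0|X)=I(b)+o_p(N)$.
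\end{lem}

\begin{proof}
The second claim follows from $L(\beta_0,h_0|X)-I(b)=\sum_i\ell_i(X)(X_i-b_i)$ and Lemma~\ref{lem:var}. For the first, telescoping and the symmetry of $A$ give
\[
f(x)-f(b(x))=\sum_iG_i(x)\big(x_i-b_i(x)\big),\qquad
G_i=h_0+\frac{\beta_0}3\sum_{j,k}A_{ijk}(x_jx_k+x_jb_k+b_jb_k).
\]
We have $|G_i|\le C$. By \eqref{eq:influence}, changing $x_l$ changes $b_k$ by at most $C\cR_{kl}$, and so changes $G_i$ by at most $C(\cR+\cR^2)_{il}$. The column sums of $\cR+\cR^2$ are bounded, so Lemma~\ref{lem:var} applies to $g_i(x)=G_i(x^{(i)})$. Since $\cR_{ii}=0$, we also have $\sum_i|G_i-g_i|\le C\Tr(\cR^2)=o(N)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mf}]
Part (ii) follows from Lemma~\ref{lem:net}, because $\Lambda'$ is Lipschitz.

For $y$ in the interior of $\cX$, write $y_i=\Lambda'(u_i)$. Jensen's inequality under $\prod_i\mu_{u_i}$ gives $\log Z_N\ge f(y)-I(y)$, since $f$ is affine in each coordinate. As $f$ is continuous and $I$ is convex, the supremum over the interior equals $M_N$. Thus $\log Z_N\ge M_N$.

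For the other direction, consider the probability density
\[
q(x)=\frac1{|\cU|}\sum_{u\in\cU}\exp\Big(\sum_i\big(u_ix_i-\Lambda(u_i)\big)\Big)
\]
with respect to $\mu^{\otimes N}$. The map $s\mapsto sx_i-\Lambda(s)$ is $2\kappa$-Lipschitz. Keeping only the term nearest to $\ell(x)$ therefore gives $\log q(x)\ge L(\beta_0,h_0|x)-o(N)$, uniformly in $x$. Also $\bE[Z_Nq(X)e^{-f(X)}]=1$, so $\log Z_N\le f(X)-\log q(X)+\log N$ with probability at least $1-1/N$. By Lemma~\ref{lem:fb},
\[
M_N\le\log Z_N\le f(b(X))-I(b(X))+o_p(N)\le M_N+o_p(N).
\]
This proves (iii). It also proves (i), since $\log Z_N-M_N$ is deterministic.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:mfest}}

Let $y=b(X)$. The mean value theorem gives
\begin{equation}\label{eq:compare}
c\,\beta_0^2\,T_N\le\sV(y)\le\kappa^4\beta_0^2\,T_N .
\end{equation}

(a) By Theorem~\ref{thm:mf}(iii), $\sV(y)>\varepsilon$ with probability tending to one. Apply \eqref{eq:compare} and then Theorem~\ref{thm:main}.

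(b) This is the variational argument of \cite{MSW}, in shortened form. Put $w_i=|y_i|$ and $z_i=w_i^{3/2}$, and let $a=\sum_i\cR_iz_i/\sum_i\cR_i$. The AM--GM inequality gives $y_iy_jy_k\le\frac13(z_iz_j+z_jz_k+z_kz_i)$. Using the spectral gap, and then $\sum_i|\cR_i-\bar\cR|=o(N)$, we get
\begin{align*}
\sum_{i,j,k}A_{ijk}y_iy_jy_k\le\sum_{i,j}\cR_{ij}z_iz_j
&\le\sum_i\cR_iz_i^2-\delta\sum_i\cR_i(z_i-a)^2\\
&\le\bar\cR\sum_iw_i^3-\delta\alpha N\sV(z)+o(N).
\end{align*}
We have $I(w_i)\le I(y_i)<\infty$, so the constant vector $w_i\one$ lies in $\cX$. Evaluating $f-I$ there shows that $\frac{\beta_0}3\bar\cR w_i^3+h_0w_i-I(w_i)\le M_N/N$. Summing over $i$,
\[
f(y)-I(y)\le M_N-\frac{\beta_0\delta\alpha}3N\sV(z)-h_0\sum_i(w_i-y_i)+o(N).
\]
Theorem~\ref{thm:mf}(iii) now gives $\sV(z)=o_p(1)$ and, if $h_0>0$, also $\sum_i|w_i-y_i|=o_p(N)$. The latter sum vanishes if $\kappa_-\ge0$. Since $|w_i-w_j|\le|z_i-z_j|^{2/3}$, Jensen's inequality gives $\sV(w)\le\sV(z)^{2/3}$. The entries of $w-y$ are bounded, so $\sV(y)=o_p(1)$, and \eqref{eq:compare} yields $T_N=o_p(1)$. \qed

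\end{document}
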